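# Memoizing a Reduction Rule for Dominating Set

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dominating set of a graph with $n$ nodes and $m$ edges is a set of nodes that meets every closed neighborhood. Rule 1 of Alber, Fellows and Niedermeier [JACM 2004] is a standard preprocessing step for finding a smallest such set. Geis et al. recently showed how to find all nodes to which it applies, and how to carry out the reductions, in time $O(n+m)$. Their search has three stages, each with its own correctness proof.

We obtain the same output in the same time by checking the definition of the rule directly. If neighborhoods are scanned by decreasing degree up to the first failure, the outcome of an inclusion test $N[x]\subseteq N[\rho]$ depends on $x$ alone. Remembering one outcome per node therefore gives linear time.

We also show, with a graph on seven nodes, that the reductions can make the rule applicable to new nodes. This limits the sense in which one round of either algorithm is exhaustive.

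## 1 Introduction

In the Dominating Set problem, we are given a graph $G=(V,E)$ and seek a smallest set $D\subseteq V$ such that each node outside $D$ has a neighbor in $D$. The problem is NP-hard, and solvers usually begin by shrinking the instance. Rule 1 of Alber, Fellows and Niedermeier [1] does so by looking for a node $\rho$ that dominates everything within distance two of one of its neighbors. Such a node can be put into the solution, and part of its neighborhood can be deleted.

Alber et al. examine all nodes of a general graph in time $O(n^3)$. Geis, Leonhardt, Meintrup, Meyer, Penschuck and Retschmeier [4] improved this to $O(n+m)$. The obstacle is that a node $x$ may have to be tested for $N[x]\subseteq N[\rho]$ against many nodes $\rho$, while linear time pays for only a constant number of passes over $N[x]$.

**Our Contributions.** We give a simpler proof of the result of Geis et al., stated as Theorem 1 below. They overcome the obstacle by predicting, for every $x$, the one node $\rho$ worth testing. Their first algorithm computes a superset of the answer. A second derives a "properly partitioning" map from this superset by a reversed tie-break. A third filters the superset through the map with another round of inclusion tests.

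We show that no prediction is needed. When the tests are made in order of decreasing degree, all tests of $x$ have the same outcome (Lemma 4.1), so the first one answers the rest. This lemma takes a few lines, and it replaces the superset, the map, the filter and their three correctness lemmas. The only additional tool is counting sort. The algorithm is deterministic, uses linear space, and reports the same reference nodes and witnesses as theirs.

Geis et al. also state that one round of the rule achieves as much as its exhaustive application. We prove this for applications to nodes that qualify in the input graph. If nodes that qualify only after some deletions are admitted as well, the statement is false (Section 5.2).

**Related Work.** The closest work is [4], which contains the only earlier linear-time proof that we know. From it we take the canonical reference nodes, the specification of the output, the use of marks for inclusion tests, and the deletion step with its extensions. The rule and the exchange argument for its safety come from [1]. We reprove everything that we use.

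Condition (2) below says that $\rho$ is a *maximum neighbor* of $u$, a notion from the theory of dually chordal graphs [2]. Processing the sets of a family by size is a familiar device, used for instance in computing overlap classes [3], and memoization is standard. To our knowledge, Lemma 4.1 and its use for Rule 1 are new.

## 2 Preliminaries

Graphs are simple and undirected, have node set $V=\{1,\dots,n\}$, and are given by adjacency lists. Array accesses take constant time. We write $N(x)$ for the set of neighbors of $x$, and set $N[x]=N(x)\cup\{x\}$ and $N[A]=\bigcup_{x\in A}N[x]$. The size of a smallest dominating set is $\gamma(G)$.

Nodes with equal closed neighborhoods are *twins*, and this relation partitions $V$ into *twin classes*. We write $x\prec y$ if $(\deg(x),x)$ is lexicographically smaller than $(\deg(y),y)$. When applied to nodes, "largest" and "decreasing" refer to this order.

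## 3 Rule 1 in Terms of Inclusions

The neighbors of a *reference node* $\rho$ fall into three types:

$$
\begin{aligned}
N_1(\rho)&=\{x\in N(\rho)\mid N(x)\not\subseteq N[\rho]\},\\
N_2(\rho)&=\{x\in N(\rho)\setminus N_1(\rho)\mid N(x)\cap N_1(\rho)\neq\emptyset\},\\
N_3(\rho)&=N(\rho)\setminus(N_1(\rho)\cup N_2(\rho)).
\end{aligned}
$$

**Rule 1** ([1]). *If $N_3(\rho)\neq\emptyset$, delete $N_2(\rho)\cup N_3(\rho)$ and attach a new leaf to $\rho$.*

The new leaf records that $\rho$ belongs to the solution. We call the nodes of $N_3(\rho)$ the *witnesses* of $\rho$, and we call $\rho$ a *target* if it has a witness.

**Observation 1.** *For nodes $x,u\neq\rho$,*

$$x\in N_2(\rho)\cup N_3(\rho)\iff N[x]\subseteq N[\rho],\tag{1}$$

$$u\in N_3(\rho)\iff N[y]\subseteq N[\rho]\ \text{ for all } y\in N[u].\tag{2}$$

*Proof.* Both sides of (1) say that $x$ is a neighbor of $\rho$ that is not of type 1. Both sides of (2) say that $N[u]$ lies in $N[\rho]$ and contains no node of type 1. ∎

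### 3.1 One reference node per twin class

Exchanging two twins is an automorphism, and applying Rule 1 to a node deletes its other twins. So one representative of each twin class is enough. Following [4], let $\mathsf{canRef}(u)$ be the largest node of $N[u]$, and define the *suitable* pairs and their reference nodes by

$$
\mathcal S=\{(u,\rho)\mid u\in N_3(\rho),\ \rho=\mathsf{canRef}(u)\},\qquad
\mathcal R=\{\rho\mid (u,\rho)\in\mathcal S\text{ for some }u\}.
$$

**Theorem 1** (Geis et al. [4]). *For every graph $G$, one can compute $\mathcal S$, $\mathcal R$ and a graph $G'$ with $\gamma(G')=\gamma(G)$ in time $O(n+m)$, where:*

- *(a) $\mathcal R$ consists of one node from each twin class that contains a target of $G$.*
- *(b) Rule 1 can be applied to all nodes of $\mathcal R$ in succession, in any order.*
- *(c) $G'$ arises from $G$ by deleting nodes and attaching a leaf to each node of $\mathcal R$. Every node of $G$ that is deleted by some sequence of applications of Rule 1 to nodes of $\mathcal R$, with repetitions allowed, is absent from $G'$.*

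We prove (a) and (b) here, compute $\mathcal S$ in Section 4, and construct $G'$ in Section 5.

**Lemma 3.1.** *$\mathcal R$ consists of the largest node of each twin class that contains a target.*

*Proof.* Let $u\in N_3(\rho)$ and $\sigma=\mathsf{canRef}(u)$. We have $N[\sigma]\subseteq N[\rho]$ by (2), and $\deg(\sigma)\ge\deg(\rho)$ because $\rho\in N[u]$. Hence $N[\sigma]=N[\rho]$. The whole twin class of $\rho$ lies in $N[u]$, so $\sigma$ is its largest node.

For $(u,\rho)\in\mathcal S$, this shows that $\rho$ is the largest node of its class. Conversely, $\sigma$ always belongs to $\mathcal R$: by (2), we have $(u,\sigma)\in\mathcal S$ if $u\ne\sigma$, and $(\rho,\sigma)\in\mathcal S$ if $u=\sigma$. ∎

**Lemma 3.2.** *Let $(u,\rho)\in\mathcal S$. Then $N[u]\cap\mathcal R=\{\rho\}$, and $u$ remains a witness of $\rho$ under applications of Rule 1 to other nodes of $\mathcal R$.*

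*Proof.* Suppose that $\sigma\in N[u]$ and $(v,\sigma)\in\mathcal S$. By (2), $v\in N[\sigma]\subseteq N[\rho]$, so $\rho\in N[v]$. Thus $\rho\preceq\mathsf{canRef}(v)=\sigma\preceq\mathsf{canRef}(u)=\rho$, which proves the first claim.

Now apply the rule to a node $\sigma\notin N[u]$. Every $x\in N[u]$ has $u\in N[x]\setminus N[\sigma]$, so by (1) it is not deleted. Nor does it receive the new leaf. Hence $N[u]$ is unchanged and the inclusions in (2) persist, so the argument can be repeated. ∎

## 4 Finding the Suitable Pairs

Let $u$ be a node with $\rho=\mathsf{canRef}(u)\neq u$. The *scan of $u$* visits the nodes $x\in N[u]\setminus\{\rho\}$ in decreasing order, tests whether $N[x]\subseteq N[\rho]$, and stops at the first failure. By (2), we have $(u,\rho)\in\mathcal S$ exactly if no test fails.

Different scans may test the same node $x$ against different reference nodes. They all get the same answer:

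**Lemma 4.1.** *Whenever a scan tests $x$, the test succeeds if and only if $N[x]\subseteq N[y]$ for some node $y\succ x$. In particular, the outcome depends only on $x$.*

*Proof.* Consider the scan of $u$, with $\rho=\mathsf{canRef}(u)$. If the test succeeds, take $y=\rho$. Conversely, let $y\succ x$ satisfy $N[x]\subseteq N[y]$. Then $u\in N[x]\subseteq N[y]$, so $y\in N[u]$. Since the scan has reached $x$, either $y=\rho$ or $y$ has already passed its test. In both cases $N[x]\subseteq N[y]\subseteq N[\rho]$. ∎

Algorithm 1 performs all scans and remembers the outcomes. It groups the scans by reference node, so that membership in $N[\rho]$ can be read from a mark.

**Algorithm 1:** Compute $\mathcal S$.

```
 1  sort every closed neighborhood in decreasing order
 2  mark[x] ← ⊥ and passed[x] ← ⊥ for all x ∈ V
 3  for ρ ∈ V:
 4      mark[y] ← ρ for all y ∈ N[ρ]
 5      for u ∈ N(ρ) with canRef(u) = ρ:
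 6          for x ∈ N[u] \ {ρ} in decreasing order:
 7              if passed[x] = ⊥:
 8                  passed[x] ← (mark[y] = ρ for all y ∈ N[x])
 9              if passed[x] = false: continue with the next u
10          output (u, ρ)
```

Line 8 evaluates the test $N[x]\subseteq N[\rho]$ the first time that a scan reaches $x$. By Lemma 4.1, the stored value is also correct for every later scan that reaches $x$. The output is therefore $\mathcal S$.

**Observation 2.** *Algorithm 1 takes $O(n+m)$ time and space.*

*Proof.* A stable counting sort by degree yields the order $\prec$. For line 1, go through all nodes $x$ in decreasing order and append $x$ to a new list for each $y\in N[x]$. Then $\mathsf{canRef}(u)$ is the first entry in the list of $u$. Afterwards, each node has its list traversed twice in the role of $\rho$ (lines 4 and 5), at most once in the role of $u$ (line 6), and at most once in the role of $x$ (line 8). ∎

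## 5 Carrying Out the Reductions

We use the deletion step of [4]. Let

$$X=\{x\in V\setminus\mathcal R\mid N[x]\subseteq N[\mathcal R]\},$$

and obtain $G'$ by deleting $X$ and attaching a new leaf to every node of $\mathcal R$. This takes time $O(n+m)$: mark $N[\mathcal R]$, and then inspect each adjacency list once. The next two lemmas complete the proof of Theorem 1.

**Lemma 5.1.** $\gamma(G')=\gamma(G)$.

*Proof.* Let $D$ be a smallest dominating set of $G$. For each $\rho\in\mathcal R$, choose $(u,\rho)\in\mathcal S$ and replace a node of $D\cap N[u]$ by $\rho$. The set remains dominating by (2), and it loses no other node of $\mathcal R$ by Lemma 3.2. So we may assume $\mathcal R\subseteq D$. Since $N[X]\subseteq N[\mathcal R]$, the set $D\setminus X$ dominates $G'$.

Conversely, take a smallest dominating set of $G'$ and replace each new leaf in it by its neighbor. The result contains $\mathcal R$. It therefore dominates $X$ as well, and hence all of $G$. ∎

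**Lemma 5.2.** *Every node of $G$ that is deleted by a sequence of applications of Rule 1 to nodes of $\mathcal R$ lies in $X$.*

*Proof.* No node $\rho\in\mathcal R$ is deleted. Until the rule is first applied to $\rho$, this follows from Lemma 3.2. From then on it follows from (1), because $\rho$ carries a new leaf.

Now suppose that an application to $\rho$ deletes $x\in V$, and let $y$ lie in the original closed neighborhood of $x$. If $y$ is still present at that moment, then $y\in N[\rho]$ by (1). Otherwise $y$ was deleted earlier, as a neighbor of a node of $\mathcal R$. Thus $N[x]\subseteq N[\mathcal R]$ in $G$. ∎

### 5.1 Deleting more nodes and edges

The two extensions in [4] depend only on $\mathcal R$, so they carry over with the same running time. One may enlarge $X$ to all nodes of $N[\mathcal R]\setminus\mathcal R$ that have at most one neighbor outside $N[\mathcal R]$. One may also delete every edge with both ends in $N[\mathcal R]\setminus\mathcal R$.

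The proof of Lemma 5.1 needs one change: if a node of $D\cap X$ has a neighbor outside $N[\mathcal R]$, replace it by that neighbor instead of dropping it. The deleted edges are never needed, since $\mathcal R$ dominates both of their ends.

### 5.2 Deletions can create new targets

Theorem 1 covers, up to the choice of twins, all targets of the input graph. The last lemma of Section 3 and the first lemma of Section 5 in [4] are phrased for the exhaustive application of Rule 1. They assert that it selects at most $|\mathcal R|$ reference nodes and deletes only nodes of $X$. Both assertions need the restriction to targets of the input.

**Observation 3.** *There is a graph on seven nodes with $|\mathcal R|=1$ in which Rule 1 can be applied to two different nodes in succession, the second time deleting nodes outside $X$.*

*Proof.* Take a triangle $\rho,\sigma,\tau$ and four more nodes with

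$$N(a)=\{\rho,\sigma\},\qquad N(b)=\{\rho,\tau\},\qquad N(u)=\{\sigma,\tau\},\qquad N(\ell)=\{\rho\}.$$

Every node other than $\ell$ is within distance two of each of $a$, $b$ and $u$, and no closed neighborhood contains all three. By (2), $\ell$ is the only witness. Hence $\mathcal R=\{\rho\}$ and $X=\{a,b,\ell\}$.

Applying the rule to $\rho$ deletes $a$, $b$ and $\ell$. Afterwards $N[\sigma]=N[\tau]=\{\rho,\sigma,\tau,u\}$, so $u$ is a witness of $\sigma$. Applying the rule to $\sigma$ now deletes $\tau$ and $u$. ∎

The example works equally well if $\rho$ is recorded in the solution without attaching a leaf. It concerns the set $\mathcal R$ itself, so it does not depend on how that set is computed.

## 6 Conclusion and Outlook

The direct check of Rule 1 runs in linear time once the neighborhoods are sorted by degree and the test outcomes are remembered. The reason is that any node whose closed neighborhood contains $N[x]$ appears in every list in which $x$ appears.

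We have not compared Algorithm 1 experimentally with the implementation of [4]. We also leave open whether linear time suffices to apply Rule 1 until no new targets arise.
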